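# Charged Dirac fields on Anti-de Sitter black holes with Robin boundary conditions: damping rates up to extremality and the three branches of the quasinormal spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study massless charged Dirac quasinormal modes (QNMs) on Anti-de Sitter (AdS) black holes with vanishing energy flux boundary conditions, and prove two results with error bounds. For small Reissner-Nordström-AdS (RN-AdS) and Kerr-Newman-AdS black holes, we obtain in closed form the damping rate acquired by each AdS normal mode. Away from one resonant tuning of the parameters, the formula holds uniformly up to extremality, and it shows that these modes do *not* become arbitrarily long-lived there. For a charged non-extremal RN-AdS black hole of *any* size and for *any* field charge, we show that the spectrum of each multipole consists of exactly *three* sequences labelled by $n=0,1,2,\dots$, and we determine them up to $O(n^{-2/3})$. Two are oblique, and along them the modes of the two Robin conditions alternate. The third approaches $qQ/r_--i\kappa_-(n+2/3)$, where $r_-$ and $\kappa_-$ are the radius and surface gravity of the *Cauchy* horizon. It is independent of the boundary condition up to exponentially small terms.

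## I. Introduction

The relaxation of a field outside a black hole (BH) is governed by its quasinormal frequencies. In asymptotically AdS spacetimes these depend on the condition imposed at the conformal boundary, and a natural requirement is that no energy should cross it [1]. For a massless Dirac field this leads to two Robin conditions [2], which are the standard and alternative quantizations of the AdS/CFT correspondence [3].

Wang, Herdeiro and Jing [4] applied these conditions to charged Dirac fields on RN-AdS BHs. By formal matching for small BHs they found that the modes are damped. Their damping rates vanish at extremality, which led them to suggest that the modes turn into clouds. They also observed numerically that the overtones are nearly evenly spaced, and that the two spectra lie on a common line. Dias, Masachs, Papadoulaki and Rodgers [3] studied the same system numerically and by expansions in the BH radius. The absence of growing modes follows in general from current conservation (see [5] for the self-adjoint formulation). The question that remains is where the damped modes lie.

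High overtones are usually computed by formal monodromy arguments [6]. Arnold and Szepietowski [7] treated Dirac fields on neutral black branes in this way, by perturbation theory near the singularity, and found a logarithmic correction to even spacing; see [8] for recent work on Dirac overtones and BH interiors. On RN-AdS, additional purely damped modes were found numerically for bosons [9] and, with a Dirichlet-type condition, for neutral Dirac fields [10]. For scalars on charged branes, such a line of modes and the role of the inner horizon appear in the study of thermal correlators [11, 12]. To our knowledge, there has been neither an asymptotic formula for the charged Dirac spectrum on RN-AdS nor a proof that a given list of branches is complete.

Here we strengthen both parts of [4].

1. We prove the small BH damping formula (22), for every multipole and overtone. It includes rotation, which [4] left open. It also contains the terms that dominate near extremality, and these change the conclusion drawn in [4].
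2. With no smallness assumption, we prove that the RN-AdS spectrum consists of the three branches (36)–(38), with an exact count of the modes.

Section II introduces the backgrounds and the field equations, and Section III the boundary conditions. Small BHs are treated in Section IV and BHs of arbitrary size in Section V. We close with a discussion in Section VI. Two technical steps are proved in the Appendices.

The AdS radius is set to $L=1$. The letters $C,c$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

## II. Background geometry and field equations

### A. Charged AdS BHs

The Kerr-Newman-AdS solution is

$$ds^2=\frac{\Delta}{\Sigma}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2-\frac{\Sigma}{\Delta}dr^2-\frac{\Sigma}{\Delta_\theta}d\theta^2-\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2,$$

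with potential $A=-(Qr/\Sigma)(dt-a\sin^2\theta\,d\varphi/\Xi)$. Here $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_\theta=1-a^2\cos^2\theta$, $\Xi=1-a^2$, and

$$\begin{aligned}\Delta&=(r^2+a^2)(1+r^2)-2Mr+Q^2=(r-r_+)(r-r_-)\,p(r),\\ p(r)&=r^2+(r_++r_-)r+1+a^2+r_+^2+r_+r_-+r_-^2 .\end{aligned}\tag{1}$$

We consider non-extremal BHs, $0\le r_-<r_+$. The zeros of $p$ are non-real and have negative real part. Since $a^2+Q^2=r_+r_-p(0)$, a small BH has $a,Q=O(r_+)$.

RN-AdS is the case $a=0$. For $Q\neq0$ its surface gravities are $\kappa_\pm=(r_+-r_-)p(r_\pm)/(2r_\pm^2)$. They obey $\kappa_->\kappa_+$, because $p/r^2$ decreases for $r>0$. The extremal charge is $Q_c=r_+(1+3r_+^2)^{1/2}$.

### B. Charged Dirac equations

For a massless field of charge $q$, proportional to $e^{-i\omega t+im\varphi}$, the Dirac equation separates [4, 5]. The radial system is

$$\sqrt\Delta\Big(\frac{d}{dr}-\frac{iK}{\Delta}\Big)R_1=\lambda R_2,\qquad \sqrt\Delta\Big(\frac{d}{dr}+\frac{iK}{\Delta}\Big)R_2=\lambda R_1,\tag{2}$$

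with $K=\omega(r^2+a^2)-am\Xi-qQr$. The angular system is

$$\Big(\frac d{d\theta}-\frac{H}{\Delta_\theta}\Big)S_1=\frac{\lambda S_2}{\sqrt{\Delta_\theta}},\qquad \Big(\frac d{d\theta}+\frac{H}{\Delta_\theta}\Big)S_2=-\frac{\lambda S_1}{\sqrt{\Delta_\theta}},$$

with $H=m\Xi/\sin\theta-a\omega\sin\theta$.

At $a=0$ and fixed $m$, the eigenvalue $\lambda=k\equiv\ell+\frac12\in\{1,2,\dots\}$ is simple. Rotation adds bounded terms of order $a$, analytic in $\omega$ and symmetric for real $\omega$. By analytic perturbation theory [13], for small $a$ and bounded $\omega$ the eigenvalue $\lambda=k+O(a)$ is analytic in $\omega$, and real for real $\omega$. We use nothing else about the angular problem.

Writing $(R_2,R_1)=e^{-i\int K dr/\Delta}\,(y,v)$ turns (2) into

$$y'=\frac{\lambda}{\sqrt\Delta}\,v,\qquad v'=\frac{2iK}{\Delta}\,v+\frac{\lambda}{\sqrt\Delta}\,y,\tag{3}$$

or equivalently

$$\mathcal Ly\equiv\Delta y''+By'-\lambda^2y=0,\qquad B=\tfrac12\Delta'-2iK .\tag{4}$$

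## III. Boundary conditions

A solution is ingoing when $y$ is analytic at $r_+$. We denote by $\psi$ the ingoing solution with $\psi(r_+)=1$.

Infinity is a regular point of (3) in the variable $1/r$. The flux vanishes there when $|R_1|=|R_2|$, that is, when

$$\Lambda_\vartheta y\equiv\big(y+ie^{i\vartheta}v\big)\big|_{r=\infty}=0\tag{5}$$

for some real $\vartheta$. If $R_1=\alpha_1+\beta_1/r+\dots$, then (2) gives $\lambda R_2(\infty)=-\beta_1-i\omega\alpha_1$. Hence $\vartheta=0$ means $\alpha_1/\beta_1=-i/(\lambda-\omega)$, and $\vartheta=\pi$ means $\alpha_1/\beta_1=i/(\lambda+\omega)$. These are the first and second Robin conditions of [4]. We impose the same conditions with rotation, where they cancel the flux of the Dirac current. A QNM is a nonzero ingoing solution obeying (5).

For real $\lambda$, Eq. (2) gives

$$\frac d{dr}\big(|R_2|^2-|R_1|^2\big)=\frac{2\,\mathrm{Im}K}{\Delta}\big(|R_1|^2+|R_2|^2\big).$$

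For real $\omega$ the solution $\psi$ therefore satisfies

$$|y|^2-|v|^2=1 .\tag{6}$$

For $a=0$ and $\mathrm{Im}\,\omega>0$, the ingoing $R_{1,2}$ vanish at the horizon, so $|R_2|>|R_1|$ at infinity. Thus every QNM of RN-AdS has $\mathrm{Im}\,\omega<0$.

## IV. Analytic calculations: small black holes

Our aim in this section is the damping rate of a small, possibly rotating, BH, with an error that stays small as $r_-\to r_+$. We compute only the *growing* part of $\psi$ and then read off the damping from the flux (6), as is customary for narrow resonances.

Fix $q,\ell,m$, an integer $n\ge0$ and a sign. Let

$$\omega_0=\pm(\ell+1+n),\qquad e^{i\vartheta}=\pm(-1)^n .\tag{7}$$

These are the normal modes of empty AdS. The two sets in [4] correspond to the upper sign, with $n=2N$ and $n=2N+1$. Define

$$d=r_+-r_-,\qquad K_0=\omega_0(r_+^2+a^2)-am\Xi-qQr_+,\qquad \delta=d+|K_0| ,\tag{8}$$

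so that $\delta=O(r_+)$. Our only assumption, besides small $r_+$, is that for some fixed $\gamma>0$

$$\delta\ge\gamma r_+^2 .\tag{9}$$

For $a=0$ this says that $\kappa_+$ and $\omega_0-qQ/r_+$ are not *both* small. Constants below may depend on $q,\ell,m,n,\gamma$, but not on $r_+,a,Q$.

We work in a disc $|\omega-\omega_0|\le\epsilon_0$, with $\epsilon_0$ small and fixed. There $K(r_+)=K_0+O(\epsilon_0\delta)$, and so

$$|j\Delta'(r_+)+B(r_+)|\ge c\,(jd+\delta),\qquad j=0,1,2,\dots\tag{10}$$

These quantities are the denominators in the Frobenius series of $\psi$. In the disc, therefore, $\psi$ is analytic in $\omega$ and spans the ingoing solutions.

### A. Near region solution

Put $z=r-r_+$ and $\beta=k^2B(r_+)/\lambda^2$. The operator

$$\mathcal L_0=z(z+d)\partial_z^2+(z+\beta)\partial_z-k^2$$

annihilates the polynomial $P=\sum_{j=0}^kP_jz^j$ defined by $P_0=1$ and $(j+1)(jd+\beta)P_{j+1}=(k^2-j^2)P_j$. One has $|P_j|\asymp\delta^{-j}$ and

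$$P_k=\frac{(2k-1)!}{(k-1)!}\prod_{j=0}^{k-1}\frac1{jd+\beta}.\tag{11}$$

The difference $(k^2/\lambda^2)\mathcal L-\mathcal L_0$ has no term of order zero. For $|z|\le1$ its second order coefficient is $O\big(|z|(\delta+|z|)(r_++|z|)\big)$. Its first order coefficient vanishes at $z=0$, by the choice of $\beta$, and has derivative $O(r_++|z|)$. Hence

$$|\mathcal LP|\le C\,\frac{|z|(r_++|z|)}{\delta+|z|}\,\mu(|z|),\qquad \mu(t)\equiv\Big(1+\frac{\min(t,1)}{\delta}\Big)^k .\tag{12}$$

We now compare $\mathbf V=(\psi,\sqrt\Delta\,\psi'/\lambda)$ with $\mathbf V_1=(P,\sqrt\Delta\,P'/\lambda)$, in three steps.

*Close to the horizon.* Use the norm $\|f\|=\sum_j|f_j|(\epsilon d)^j$ on power series in $z$, and let $f=(\psi-P)'$. Then

$$-\mathcal LP=\big[\Delta'(r_+)zf'+B(r_+)f\big]+\big(\Delta-\Delta'(r_+)z\big)f'+\big(B-B(r_+)\big)f-\lambda^2\!\int_0^z\! f .$$

By (10), the bracket has norm at least $c(d\|zf'\|+\delta\|f\|)$. The other terms have norm at most $C\epsilon d(\|zf'\|+\|f\|)$. Fix $\epsilon$ small enough to absorb them; this choice is unaffected by a later reduction of $\epsilon_0$. Then $\|f\|\le Cr_+d/\delta^2$, and

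$$\mathbf V-\mathbf V_1=O(r_+)\qquad\text{on } |z|=\epsilon d .\tag{13}$$

*Propagation along a ray.* Let $z=te^{i\phi}$ with $t\ge\epsilon d$, where $\phi=-\pi/4$ if $K_0\ge0$ and $\phi=\pi/4$ otherwise. No zero of $\Delta$ lies between this ray and the real axis, so both lead to the same values at infinity. We claim that the propagator of (3) satisfies

$$\|U(t,s)\|\le C\mu(t)/\mu(s),\qquad \epsilon d\le s\le t\le\infty .\tag{14}$$

Indeed, any solution obeys

$$\frac d{dt}\big(|y|^2+|v|^2\big)\le4\alpha|y||v|+2g|v|^2,\qquad \alpha=\Big|\frac\lambda{\sqrt\Delta}\Big|\le\frac{k+Cr_+}{t},\qquad g=\mathrm{Re}\,\frac{2iK}{t(z+d)p}.$$

There are four cases.

- If $t\le\delta$ and $|K_0|<\delta/2$, then $t\ge\epsilon\delta/2$. Both $\alpha$ and $g$ are $O(1/\delta)$.
- If $t\le\delta$ and $|K_0|\ge\delta/2$, we use $K/p=K_0+O((\epsilon_0+r_+)\delta)$ and $\mathrm{Re}[2iK_0/(z+d)]=-\sqrt2|K_0|t/|z+d|^2$. Since $|z+d|\asymp t$, we get $g\le-c\delta/t^2$ once $\epsilon_0$ and $r_+$ are small. The right side above is then at most $2\alpha^2|y|^2/|g|\le C|y|^2/\delta$.
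- If $\delta\le t\le1$, then $|g|\le C(\delta/t^2+r_+/t+1)$, whose integral is bounded by (9). The term $\alpha$ allows the norm to grow by $(t/s)^{k+Cr_+}\le C(t/s)^k$, again by (9).
- If $t\ge1$, both $\alpha$ and $g$ are $O(t^{-2})$.

Together these prove (14).

*Up to the overlap region.* The vector $\mathbf V_1$ solves (3) up to the residual $(0,\mathcal LP/(\lambda\sqrt\Delta))$. Let $t_1=r_+^{1/2}$. Duhamel's formula and (12)–(14) give

$$|\mathbf V-\mathbf V_1|(t_1)\le C\mu(t_1)\Big(r_++\int_0^{t_1}\frac{r_++t}{\delta+t}dt\Big)\le Cr_+^{1/2}\mu(t_1).$$

Consequently

$$\mathbf V=P_kz^k\big[(1,1)+O(r_+^{1/2})\big]\qquad\text{at }t=t_1 .\tag{15}$$

### B. Far region solution

Let $\mathbf V_0(z)=(y_0,v_0)=z^k[(1,1)+O(z)]$ be the regular solution of (3) in empty AdS, where $\Delta=z^2(1+z^2)$, $K=\omega z^2$ and $\lambda=k$. With $z=\tan\chi$ and $R_{1,2}=F_1\pm iF_2$, Eq. (2) becomes

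$$\partial_\chi F_1=\frac{k}{\sin\chi}F_1-\omega F_2,\qquad \partial_\chi F_2=\omega F_1-\frac{k}{\sin\chi}F_2 .$$

This is the radial Dirac equation on the three-sphere. At $\omega=\omega_0$ its regular solution is given by a Jacobi polynomial [14]:

$$F_1=\frac{2^kn!\,\Gamma(k+\frac12)}{\Gamma(n+k+\frac12)}\cos^{k+1}\frac\chi2\,\sin^k\frac\chi2\;P_n^{(k-\frac12,k+\frac12)}(\cos\chi),\qquad F_2(\chi)=e^{i\vartheta}F_1(\pi-\chi).$$

It satisfies (5) at $\chi=\pi/2$. The standard norm of the Jacobi polynomials gives

$$\mathcal N\equiv\int_0^{\pi/2}\!\big(|R_1|^2+|R_2|^2\big)d\chi=2\int_0^\pi\! F_1^2\,d\chi=\frac{\pi}{4^k}\Big(\frac{(2k)!}{k!}\Big)^2\frac{n!}{(n+2k)!}.\tag{16}$$

Define $\Theta_0(\omega)$ by $v_0/y_0=ie^{-i\vartheta}e^{i\Theta_0}$ at infinity, with $\Theta_0(\omega_0)=0$. The field equations imply $\partial_\chi(R_2\partial_\omega R_1-R_1\partial_\omega R_2)=2iR_1R_2$, and $R_2=\bar R_1$ for real $\omega$. Integrating,

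$$\Theta_0'(\omega_0)=\mathcal N/|y_0(\infty)|^2>0 .\tag{17}$$

### C. Overlap region

For $t\ge t_1$, the coefficients of (3) differ from their empty AdS values by $O(r_+/t^2)$. The integral of this difference is $O(r_+^{1/2})$. Applying Duhamel's formula to $\mathbf V-P_k\mathbf V_0$, with (14) and (15), we obtain

$$\mathbf V(\infty)=P_k\big[\mathbf V_0(\infty)+O(r_+^{1/2})\big]\tag{18}$$

uniformly in the complex disc. Define $\Theta$ from $\mathbf V$ as $\Theta_0$ was defined from $\mathbf V_0$. For small $\epsilon_0$ it is analytic in the disc, the QNMs there are its zeros, and

$$\Theta=\Theta_0+O(r_+^{1/2}).\tag{19}$$

By Rouché's theorem there is exactly one zero, $\omega_*=\omega_0+O(r_+^{1/2})$.

By Cauchy's estimate, $\Theta'=\Theta_0'(\omega_0)+O(r_+^{1/2})$ on the segment from $\omega_*$ to $\mathrm{Re}\,\omega_*$. Hence

$$\mathrm{Im}\,\Theta(\mathrm{Re}\,\omega_*)=-\mathrm{Im}\,\omega_*\;\Theta_0'(\omega_0)\big[1+O(r_+^{1/2})\big].\tag{20}$$

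At this real frequency, (6) gives the exact relation

$$e^{-2\,\mathrm{Im}\,\Theta}=1-|\psi(\infty)|^{-2}.\tag{21}$$

Equations (17), (18), (20) and (21) yield $-\mathrm{Im}\,\omega_*=[1+O(r_+^{1/2})]/(2\mathcal N|P_k|^2)$. Here $P_k$ is evaluated with $\beta=d/2-2iK_0+O(r_+^{1/2}\delta)$. Inserting (11) and (16), we arrive at our first result.

**Damping rate.** *Under assumption (9), for all sufficiently small $r_+$ there is exactly one QNM in a fixed disc around the normal frequency (7). It satisfies $\omega_*=\omega_0+O(r_+^{1/2})$ and, with $k=\ell+\frac12$,*

$$\boxed{\;\mathrm{Im}\,\omega_*=-\frac2\pi\Big(\frac{k!}{(2k)!}\Big)^4\frac{(n+2k)!}{n!}\prod_{j=1}^k\Big[(2j-1)^2(r_+-r_-)^2+16K_0^2\Big]\,\big[1+O(r_+^{1/2})\big].\;}\tag{22}$$

*The error is uniform in $a$ and $Q$, arbitrarily close to extremality.*

The product has the structure familiar from the low frequency absorption of fermions by asymptotically flat BHs [15].

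For $a=0$, $\ell=1/2$ and the two lowest positive frequencies, (22) gives

$$\begin{aligned}\mathrm{Im}\,\omega_1&\simeq-\frac1{4\pi}\Big[d^2+16r_+^4\Big(\frac32-\frac{qQ}{r_+}\Big)^2\Big],\\ \mathrm{Im}\,\omega_2&\simeq-\frac3{4\pi}\Big[d^2+16r_+^4\Big(\frac52-\frac{qQ}{r_+}\Big)^2\Big].\end{aligned}\tag{23}$$

Since $d\simeq r_+(1-Q^2/Q_c^2)$, the first terms are the rates found, and checked numerically, in [4]. The second terms take over near extremality. For any $\ell$ and $q\ne\omega_0$, the damping rate as $Q\to Q_c$ stays comparable to $r_+^{4\ell+2}$. These modes therefore do *not* become clouds.

## V. Analytic calculations: black holes of arbitrary size

We now set $a=0$ and fix any $r_+>0$, $0<|Q|<Q_c$, $q$, $\ell$ and real $\vartheta$. Constants may depend on all of these. Our aim is to account for every QNM.

Define

$$\nu_\pm=\frac{\omega-qQ/r_\pm}{\kappa_\pm},\qquad X=\int_0^{-i\infty}\frac{r^2dr}{\Delta},\qquad Y=\int_0^{-i\infty}\frac{r\,dr}{\Delta},\tag{24}$$

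where the integrals run along the imaginary axis. Directly, $\mathrm{Re}\,X=\int_0^\infty2Ms^3|\Delta(is)|^{-2}ds>0$. The residue theorem in the right half-plane gives

$$b\equiv\mathrm{Im}\,X=\frac\pi2\Big(\frac1{\kappa_+}-\frac1{\kappa_-}\Big)>0,\qquad \omega\,\mathrm{Im}\,X-qQ\,\mathrm{Im}\,Y=\frac\pi2(\nu_+-\nu_-).\tag{25}$$

Up to a factor, $X$ is the time shift of the bouncing null geodesic considered in [12].

### A. An exact representation

The exponents of (4) at $r_\pm$ are $0$ and $\frac12\pm i\nu_\pm$. By Frobenius theory,

$$F(\omega)=\Lambda_\vartheta\psi\,/\,\Gamma(\tfrac12-i\nu_+)$$

is entire. Its zeros are exactly the QNMs, and we count them with multiplicity. This includes the poles of the Gamma function. At such a pole, either $\psi/\Gamma$ is nonzero and spans the ingoing solutions, or it vanishes identically. In the second case every solution is analytic at $r_+$, so one of them obeys (5).

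For $\mathrm{Im}\,\omega\le0$, let $\varphi$ be the solution analytic at the *Cauchy* horizon, with $\varphi(r_-)=1$. Let $\varphi^{\uparrow}$ and $\varphi^\downarrow$ be its continuations to $r>r_+$ through the first and fourth quadrants.

Put $s=\frac12+i\nu_+$, so that $\mathrm{Re}\,s\ge\frac12$. For non-integer $s$ we can write, just inside the event horizon,

$$\varphi=\mathcal T\psi+(r_+-r)^s\tilde\varphi,$$

with $\tilde\varphi$ analytic and $\mathcal T=\varphi(r_+)$. The two continuations replace $(r_+-r)^s$ by $e^{\mp i\pi s}(r-r_+)^s$. Eliminating this term gives $e^{-\pi\nu_+}\varphi^\uparrow+e^{\pi\nu_+}\varphi^\downarrow=2\mathcal T\cosh(\pi\nu_+)\psi$. Therefore

$$G(\omega)\equiv e^{-\pi\nu_+}\Lambda_\vartheta\varphi^\uparrow+e^{\pi\nu_+}\Lambda_\vartheta\varphi^\downarrow=\frac{2\pi\,\mathcal T}{\Gamma(\frac12+i\nu_+)}\,F(\omega).\tag{26}$$

By continuity, this also holds for integer $s$.

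Appendix B shows that, as $|\omega|\to\infty$,

$$\begin{aligned}\mathcal T&=1+O(|\omega|^{-1})&&\text{for }\mathrm{Im}\,\omega\le0,\\ \big(\psi,\sqrt\Delta\,\psi'/\lambda\big)\big|_\infty&=(1,0)+O(|\omega|^{-1})&&\text{for }\mathrm{Im}\,\omega\ge0.\end{aligned}\tag{27}$$

So the QNMs of large modulus are precisely the large zeros of $G$.

### B. Reflection at the singularity

Let $\sigma=i\omega$, with $|\arg\sigma|\le\pi/2$. Introduce

$$\xi=\int_0^r\frac{r^2dr}\Delta,\qquad \eta=\int_0^r\frac{r\,dr}\Delta,\qquad \tilde v=e^{2iqQ\eta}v .$$

Equation (3) becomes

$$\frac{dy}{d\xi}=w_-\tilde v,\qquad \frac{d\tilde v}{d\xi}=2\sigma\tilde v+w_+y,\qquad w_\pm=\frac{\lambda\sqrt\Delta}{r^2}e^{\pm2iqQ\eta}.\tag{28}$$

The square root is continued from $r>r_+$ past both horizons on the same side, so $\sqrt\Delta=-|Q|$ at $r=0$.

Both $(3Q^2\xi)^{1/3}$ and $-|Q|\int_0^rdr/\sqrt\Delta$ equal $r+Mr^2/(2Q^2)+O(r^3)$, while $\eta=O(r^2)$. Near $\xi=0$ it follows that

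$$w_\pm=-\frac\lambda3\Big(\frac3{|Q|}\Big)^{1/3}\xi^{-2/3}+\big(\text{a convergent power series in }\xi^{1/3}\big).\tag{29}$$

In particular there is no $\xi^{-1/3}$ term. It is convenient to set

$$\mathcal R=\sqrt3\;\Gamma(\tfrac43)\,\Big(\ell+\frac12\Big)\Big(\frac{3}{2|Q|}\Big)^{1/3}.\tag{30}$$

We follow $\varphi^\uparrow$ along two legs, expanding (28) in powers of $w_\pm$. On each leg, $w_\pm$ minus its leading term in (29) has bounded variation. After an integration by parts, this remainder contributes to the first order term only $O(|\omega|^{-1})$ times the largest value of the exponential.

*First leg.* Along the real interval from $r_-$ to $0$, the variable $\xi$ decreases from $+\infty$ to $0$. The initial value is $(y,\tilde v)=(1,0)$. By Appendix B, the term of order $j$ is at most $(C|\omega|^{-1/3})^j$. Even orders contribute to $y$ and odd orders to $\tilde v$. The first order term is $-\int_0^\infty w_+e^{-2\sigma\xi}d\xi$. At $r=0$ we thus have

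$$y=1+O(|\omega|^{-2/3}),\qquad \tilde v=\frac{\mathcal R}{\sqrt3}\,\sigma^{-1/3}+O(|\omega|^{-1}).\tag{31}$$

*Second leg.* Appendix A constructs a path from $r=0$ to $r=\infty$ on which $\xi=t\bar X$, with $0\le t\le1$. It is equivalent to a path in the first quadrant, and it leaves the origin with $\arg\xi=2\pi-\arg X$.

Put $E=\max(1,|e^{2\sigma\bar X}|)$. The term of order $j$ in the propagator is now at most $(C|\omega|^{-1/3})^jE$. The incomplete Gamma function obeys

$$\int_0^1t^{-2/3}e^{-\zeta t}dt=\Gamma(\tfrac13)\,\zeta^{-1/3}+O(|e^{-\zeta}/\zeta|),\qquad|\arg\zeta|\le\pi .$$

Taking $\zeta=2\sigma\bar X$, the first order term that converts $y$ into $\tilde v$ is

$$\int w_+e^{2\sigma(\bar X-\xi)}d\xi=-\frac{\mathcal R}{\sqrt3}\,e^{2\pi i/3}\sigma^{-1/3}e^{2\sigma\bar X}+O(E/|\omega|).$$

We add to it the free propagation of (31), and use $1-e^{2\pi i/3}=\sqrt3\,e^{-i\pi/6}$. At infinity this gives

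$$\tilde v=\mathcal R\,e^{-i\pi/6}\sigma^{-1/3}e^{2\sigma\bar X}+O(E/|\omega|),\qquad y=1+O\big(|\omega|^{-2/3}+E/|\omega|\big).\tag{32}$$

The estimate for $y$ uses the refined bound (B2). Finally, $v=e^{-2iqQ\bar Y}\tilde v$ at infinity.

For $\varphi^\downarrow$ the path is reflected in the real axis. This replaces $\bar X,\bar Y,e^{-i\pi/6}$ by $X,Y,e^{i\pi/6}$.

Substituting in (26), we find, uniformly for large $|\omega|$ in the closed lower half-plane,

$$G=\sum_{j=1}^4e^{f_j}+O\Big(|\omega|^{-2/3}\sum_{j=1}^4|e^{f_j}|\Big),\tag{33}$$

where

$$\begin{aligned}f_1&=-\pi\nu_+,&\quad f_2&=f_1+i\big(\vartheta+\tfrac\pi3\big)+\log(\mathcal R\sigma^{-1/3})+2i(\omega\bar X-qQ\bar Y),\\ f_4&=\pi\nu_+,&\quad f_3&=f_4+i\big(\vartheta+\tfrac{2\pi}3\big)+\log(\mathcal R\sigma^{-1/3})+2i(\omega X-qQY).\end{aligned}$$

### C. The three branches

Set $\Phi_L=f_2-f_1$, $\Phi_C=f_3-f_2$ and $\Phi_R=f_4-f_3$. By (25), the event horizon drops out of the middle difference:

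$$\Phi_C=2\pi\nu_-+i\pi/3 .\tag{34}$$

*Location of the large zeros.* Fix a large number $W$.

For $\mathrm{Re}\,\omega\ge W$, both $e^{f_1-f_4}$ and $e^{f_2-f_3}$ are $O(e^{-c\,\mathrm{Re}\,\omega})$. A zero of $G$ therefore requires $e^{\Phi_R}=-1+O(|\omega|^{-2/3}+e^{-c\,\mathrm{Re}\,\omega})$. Since $\Phi_R=-2iX\omega+O(\log|\omega|)$, this forces $\mathrm{Re}\,\omega\asymp|\omega|$, and the exponential error is negligible. The region $\mathrm{Re}\,\omega\le-W$ is treated in the same way with $\Phi_L$.

For $|\mathrm{Re}\,\omega|\le W$, the terms $e^{f_1}$ and $e^{f_4}$ are bounded, while $|e^{f_2}|\asymp|e^{f_3}|\asymp|\omega|^{-1/3}e^{2|\omega|\mathrm{Re}X}$. A zero therefore requires $e^{\Phi_C}=-1+O(|\omega|^{-2/3})$.

In all cases, a large zero satisfies

$$\Phi_J(\omega)=-i\pi(2n+1)+O(n^{-2/3})\tag{35}$$

for some $J\in\{L,C,R\}$ and some large positive integer $n$. Each $\Phi_J'$ tends to a nonzero constant. Rouché's theorem on small discs then gives exactly one zero, which is simple, for each $J$ and each large $n$.

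*Counting all the zeros.* For large $N$, let $\varpi_J$ solve $\Phi_J=-2\pi i(N+1)$. This point lies between the zeros $N$ and $N+1$ of branch $J$. Consider the polygonal line

$$\mathrm{Re}\,\varpi_L\to\varpi_L\to\varpi_C\to\varpi_R\to\mathrm{Re}\,\varpi_R ,$$

closed by an arc in the upper half-plane. On it $|\omega|\asymp N$. It crosses each branch once, transversally, so it encloses all zeros except those with $n>N$.

On the $j$-th side, $e^{f_j}$ is the dominant term. A neighbouring term equals it at their common vertex, and the ratio decays exponentially with the distance from that vertex. The remaining terms are uniformly negligible. By (33), $\mathrm{Re}(Ge^{-f_j})\ge c$ on this side.

Thus $\arg G$ follows $\mathrm{Im}\,f_j$ along the $j$-th side. At each of the three vertices $f_{j+1}-f_j=-2\pi i(N+1)$, and $f_1,f_4$ are real at the two ends. The argument of $G$ therefore increases by $6\pi(N+1)+o(1)$ along the line.

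By (26) and (27), $F=\Gamma(\frac12+i\nu_+)G\,[1+o(1)]/(2\pi)$ on the line, and $F=[1+o(1)]/\Gamma(\frac12-i\nu_+)$ on the arc. Each Gamma factor is analytic and nonzero in its own closed half-plane, so its change of argument can be computed along the real axis. There the two factors have equal arguments and are traversed in opposite directions, so their contributions cancel.

The contour therefore encloses exactly $3(N+1)$ zeros of $F$. The finitely many zeros not covered by (35) fill the missing low labels exactly. Solving (35), we obtain our second result.

**Spectrum.** *On any charged non-extremal RN-AdS BH, for any $q$, $\ell$ and $\vartheta$, the QNMs counted with multiplicity can be listed as three sequences $\omega_n^R,\omega_n^L,\omega_n^C$, with $n=0,1,2,\dots$ and none left over. For large $n$ they are simple, and*

$$\omega_n^R=\frac1X\Big[\pi\Big(n+\frac14\Big)-\frac\vartheta2+qQY-\frac i6\log\frac{\pi n}{\mathcal R^3X}\Big]+O(n^{-2/3}),\tag{36}$$

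$$\omega_n^L=\frac1{\bar X}\Big[-\pi\Big(n+\frac34\Big)-\frac\vartheta2+qQ\bar Y-\frac i6\log\frac{\pi n}{\mathcal R^3\bar X}\Big]+O(n^{-2/3}),\tag{37}$$

$$\omega_n^C=\frac{qQ}{r_-}-i\kappa_-\Big(n+\frac23\Big)+O(n^{-2/3}).\tag{38}$$

*Here $X,Y$ are given by (24), $\mathcal R$ is given by (30), and the logarithms are principal.*

### D. Comparison of the boundary conditions

The asymptotic spacing $\pi/X$ in (36) does not depend on $q$, $\ell$ or $\vartheta$. To the order shown, the field charge only translates the branch. Moreover,

$$\omega_n^R\big|_{\vartheta=\pi}=\tfrac12\big(\omega_{n-1}^R+\omega_n^R\big)\big|_{\vartheta=0}+O(n^{-2/3}),\tag{39}$$

and the modes alternate in the same way on the left branch. This proves the interpolation property suggested by the numerics of [4].

The third branch, which is not reported in [4], behaves differently. Let $y(\omega),v(\omega)$ be the boundary values belonging to $\psi$, and write $y^*(\omega)=\overline{y(\bar\omega)}$. Equation (6) continues analytically to $yy^*-vv^*=1$. (Relations of this type also underlie the bosonic spectral dualities of [16].) Hence

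$$\Lambda_\vartheta\psi=\frac1{y^*}+\Big(ie^{i\vartheta}+\frac{v^*}{y^*}\Big)v .$$

Multiply by $2\mathcal T\cosh\pi\nu_+$, which is bounded for $|\mathrm{Re}\,\omega|\le W$, and use (27). This gives

$$G=O(1)+\big[ie^{i\vartheta}+O(|\omega|^{-1})\big]\,2\mathcal T v\cosh\pi\nu_+ .$$

The last factor does not depend on $\vartheta$. So at a zero of $G$ for one phase $\vartheta$, the function $G$ for any other phase $\vartheta'$ is $O(1)$. By (33) and Cauchy's estimate, the derivative of $Ge^{-f_2}$ near this point is close to $-2\pi/\kappa_-$. The two zeros therefore differ by $O(|e^{-f_2}|)$:

$$\omega_n^C\big|_{\vartheta}-\omega_n^C\big|_{\vartheta'}=O\big(n^{1/3}e^{-2n\kappa_-\mathrm{Re}X}\big).\tag{40}$$

## VI. Discussion and final remarks

We have obtained two analytic descriptions of charged Dirac QNMs with vanishing flux boundary conditions.

For small BHs, Eq. (22) gives the damping of each AdS normal mode, with or without rotation. The quantity $K_0$, whose sign decides superradiance for bosons, enters only through its square. The same quantity keeps the lifetime finite as the temperature goes to zero.

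For RN-AdS BHs of any size, Eqs. (36)–(38) account for the whole spectrum of each multipole. The two Robin conditions give alternating modes on the oblique branches and exponentially close modes on the vertical one. The limiting real part and spacing of the vertical branch are the electrostatic energy and the surface gravity at the Cauchy horizon, although the eigenvalue problem is posed outside the event horizon.

The non-oscillatory modes of Jing and Pan [10] allow a rough comparison, bearing in mind that they were computed with a different boundary condition. For a large BH with $q=0$, the values of $i\omega_n/r_+$ are as follows.

| $Q/Q_c$ | Leading terms of (38) | Fit in [10] |
|---|---|---|
| $0.5$ | $3.37n+2.24$ | $3.35n+2.198$ |
| $0.6$ | $2.06n+1.37$ | $1.8n+1.51$ |

Our results have definite limits. Equation (22) excludes the resonant window in which (9) fails, so it says nothing about clouds at specially tuned charges. The errors in (36)–(38) are not claimed to be uniform as $Q\to0$ or $Q\to Q_c$. For a general BH the lowest modes are counted but not individually located. Extending the three-branch description to rotating BHs would require control of $\lambda(\omega)$ at large complex frequency.

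## Appendix A: The path from the singularity to the boundary

Let $x(r)=\int_r^\infty r^2dr/\Delta=\bar X-\xi$ in the first quadrant. We show that the inverse function $r(x)$ continues along the segment from $x=\bar X$ to $x=0$.

*The half-plane $\mathrm{Re}\,x>\mathrm{Re}\,X$.* The residues of $r^2/\Delta$ at $r_\pm$ are $\pm1/(2\kappa_\pm)$. Hence $e^{-2\kappa_+x}$ is holomorphic on the right half-plane slit along $(0,r_-]$, and its only zero is a simple one at $r_+$.

On the imaginary axis,

$$\mathrm{Re}\,x(is)=\int_{|s|}^\infty\frac{2Ms'^3\,ds'}{|\Delta(is')|^2}<\mathrm{Re}\,X\qquad(s\ne0).$$

The same inequality holds at infinity, where $x=0$, and on the slit, along which $\mathrm{Re}\,x$ decreases.

So $e^{-2\kappa_+x}$ maps the set $\{\mathrm{Re}\,r>0,\ \mathrm{Re}\,x>\mathrm{Re}\,X\}$, including $r_+$, properly onto a disc. The map has degree one and is therefore conformal. Thus $r(x)$ is holomorphic for $\mathrm{Re}\,x>\mathrm{Re}\,X$. By reflection symmetry, it lies in the first quadrant when $-\pi/(2\kappa_+)<\mathrm{Im}\,x<0$. This range includes $\mathrm{Im}\,x=-b$.

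Near the origin, $x=\bar X-r^3/(3Q^2)+\dots$. Near $\bar X$, therefore, $r(x)$ is the local inverse that maps $x-\bar X>0$ to the direction $\arg r=\pi/3$.

*The strip $-b<\mathrm{Im}\,x<0$.* With $u=1/r$, continue leftwards along horizontal lines by solving

$$\frac{du}{dx}=1+u^2-2Mu^3+Q^2u^4 .$$

By uniqueness, the solution meets neither the real axis nor a zero of the right side. It can cease to exist only if $r\to0$ from the upper half-plane.

At such a point, $x-\bar X$ would be an integer multiple of $2\pi i\varrho$, where $\varrho$ is the residue of $r^2/\Delta$ at its single pole in the upper half-plane. The four residues sum to zero, so $\mathrm{Re}\,\varrho=-b/(2\pi)$. This would give $\mathrm{Im}\,x\in b\mathbb Z$, which is impossible in the open strip. Hence $r(x)$ is holomorphic on the whole strip.

*The segment.* The points $x=(1-t)\bar X$, $0<t<1$, lie in the strip. As $t\to1$ we have $u\to0$, by continuity with the real solution. As $t\to0$ we have $\arg(x-\bar X)=\pi-\arg X$, so $r\to0$ with $\arg\xi=2\pi-\arg X$.

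Within the strip, the segment can be deformed towards the broken line $\bar X\to\bar X+1\to\mathrm{Re}\,X+1\to0$, whose image lies in the closed first quadrant. Continuation along the segment therefore produces $\varphi^\uparrow$.

## Appendix B: Bounds on the iterated integrals

On the first leg put $\xi=t\in(0,\infty)$ and $E=1$. On the second put $\xi=t\bar X$ with $t\in(0,1)$. In both cases $|w_\pm|\le Ct^{-2/3}e^{-ct}$ and $|\partial_tw_\pm|\le Ct^{-5/3}e^{-ct}$.

Let $|\zeta|\asymp|\omega|$. Estimating directly for $t<1/|\omega|$ and integrating by parts elsewhere, we find

$$\Big|\int_s^{s'}w_\pm e^{\zeta t}dt\Big|\le C\rho(s)\sup_{[s,s']}|e^{\zeta t}|,\qquad \rho(s)=\frac1{|\omega|}\Big(s+\frac1{|\omega|}\Big)^{-2/3}.\tag{B1}$$

Note that $\rho(0)=|\omega|^{-1/3}$ and $\int|w_\pm|\rho\,dt\le C|\omega|^{-2/3}$.

*The general term.* The term of order $j$ in the Volterra series of (28) is an integral over $t_1<\dots<t_j$. Its integrand consists of $j$ factors $w_\pm(t_i)$ and a factor $e^{2\sigma\xi_{\rm tot}}$. Here $\xi_{\rm tot}$ is the total change of $\xi$ over the intervals spent in the component $\tilde v$. This exponential factorizes in the $t_i$ and has modulus at most $E$.

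Integrate first over $t_j,t_{j-2},\dots$, holding the other variables fixed. These integrals are independent of each other. By (B1), the one over $t_i$ gives $C\rho(t_{i-1})$, with $t_0=0$, and the product of the suprema of the exponentials is at most $E$. Each remaining variable then gives $C|\omega|^{-2/3}$. For odd $j$ there is one additional factor $\rho(0)$. The term is therefore at most $(C|\omega|^{-1/3})^jE$.

On the first leg this series does represent $\varphi$, since $(y,\tilde v)\to(1,0)$ at $r_-$ and the exponential is bounded.

*The component $y$ on the second leg.* Let $\zeta=2\sigma\bar X$. By convexity, $|e^{\zeta(t-s)}|\le1+tE$ for $0\le s\le t\le1$. The same integration by parts now gives

$$\Big|\int_s^1w_-e^{\zeta(t-s)}dt\Big|\le C\big(\rho(s)+E/|\omega|\big).\tag{B2}$$

The first order contribution to $y$ is, up to a constant, this integral at $s=0$ times the initial value $\tilde v=O(|\omega|^{-1/3})$. The second order contribution is its integral against $w_+(s)$. Both are $O(|\omega|^{-2/3}+E/|\omega|)$. The higher orders contribute $O(|\omega|^{-4/3}E)$. This proves the second estimate in (32).

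*Proof of (27).* Use the same series on the real interval $(r_-,r_+)$ for $\mathrm{Im}\,\omega\le0$, and on $(r_+,\infty)$ for $\mathrm{Im}\,\omega\ge0$. In each case start from $(y,\tilde v)=(1,0)$ at the left end, and base $\xi$ and $\eta$ at a point of the interval.

The exponentials then have modulus at most one. The functions $w_\pm$ and their $\xi$-derivatives are bounded and integrable, so (B1) holds with $\rho=1/|\omega|$. The term of order $j$ is at most $C^j|\omega|^{-\lceil j/2\rceil}$, and (27) follows.

## References

[1] M. Wang, C. Herdeiro and M. O. P. Sampaio, Phys. Rev. D **92**, 124006 (2015).

[2] M. Wang, C. Herdeiro and J. Jing, arXiv:1710.10461.

[3] O. J. C. Dias, R. Masachs, O. Papadoulaki and P. Rodgers, arXiv:1910.04181.

[4] M. Wang, C. Herdeiro and J. Jing, arXiv:1910.14305.

[5] F. Belgiorno and S. L. Cacciatori, J. Math. Phys. **51**, 033517 (2010).

[6] L. Motl and A. Neitzke, Adv. Theor. Math. Phys. **7**, 307 (2003); J. Natário and R. Schiappa, Adv. Theor. Math. Phys. **8**, 1001 (2004).

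[7] P. Arnold and P. Szepietowski, arXiv:1308.0341.

[8] *High-overtone Dirac quasinormal modes probe Kasner transitions and complex singularities*, arXiv:2612.15961.

[9] E. Berti and K. D. Kokkotas, arXiv:gr-qc/0301052; B. Wang, C.-Y. Lin and C. Molina, arXiv:hep-th/0407024.

[10] J. Jing and Q. Pan, arXiv:gr-qc/0502011.

[11] M. Dodelson, C. Iossa, R. Karlsson and A. Zhiboedov, arXiv:2304.12339, and references therein.

[12] N. Čeplak, H. Liu, A. Parnachev and S. Valach, arXiv:2511.09638.

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chapter VII.

[14] R. Camporesi and A. Higuchi, J. Geom. Phys. **20**, 1 (1996).

[15] D. N. Page, Phys. Rev. D **13**, 198 (1976).

[16] S. Grozdanov and M. Vrbica, arXiv:2406.19790.
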